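# Critical regularity and scattering for the non-abelian Chern–Simons–Higgs system in the temporal gauge

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the relativistic Chern–Simons–Higgs system on $\mathbb R^{1+2}$ with an arbitrary compact gauge group, with or without mass. We prove global well-posedness and scattering to free waves for small data in a Besov space at the scaling critical regularity $\frac12$, assuming less than one derivative in the angular variable. No symmetry or spatial weight is required, and the flow map is real analytic. Below regularity $\frac12$ the flow map fails to be $C^3$, whatever the angular regularity.

## 1. Introduction

Chern–Simons gauge fields model planar particles with fractional statistics. Such a field has no waves of its own, since its curvature is prescribed by the current of the matter field. When the matter is a scalar field with a sixth order potential, one obtains the Chern–Simons–Higgs system (CSH). Its scaling critical space for the matter field is $\dot H^{1/2}$.

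For the abelian system, global existence was proved by Chae and Choe [3], and at finite energy by Selberg and Tesfahun [16] and Oh [12]. Huh and Oh [9] obtained local well-posedness in $H^{3/4+}$, and Pecher [15] came close to the scaling exponent in Fourier–Lebesgue spaces. For the non-abelian system, Cho and Hong [5] obtained local well-posedness in the Lorenz gauge for $(\phi,A)\in H^{3/4+}\times H^{1/4+}$. They also showed that the flow map in that gauge is not $C^2$ when $A$ is rougher than $H^{1/4}$. This leaves a quarter of a derivative between the Sobolev theory and scaling.

The results on long time behavior concern much more regular and localized data. Chae and Oh [4] proved global existence and decay for the massive non-abelian system with small, compactly supported $H^5$ data, and they listed scattering to free waves, in any gauge, as open. Wei and Yang [20] proved decay for defocusing abelian models with finite conformal energy. For the Chern–Simons–Schrödinger equation, see [13] for scattering with weighted data and [11] for equivariant critical data. Here we reach the critical regularity for (CSH), globally in time and for every compact gauge group.

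Let $G$ be a compact Lie group, with an invariant inner product on its Lie algebra $\mathfrak g$. Let $G$ act orthogonally on a finite dimensional real inner product space $E$. Given $\kappa\neq0$, define $J:E\times E\to\mathfrak g$ by $\kappa\langle J(u,v),X\rangle=\langle Xu,v\rangle$. We take the potential
$$V(\phi)=\tfrac{m^2}2|\phi|^2+mV_4(\phi)+V_6(\phi),\qquad m\ge0,$$
where $V_k$ is an invariant homogeneous polynomial of degree $k$, of any sign. Put $\mathcal V=m\nabla V_4+\nabla V_6$, $D_\alpha=\partial_\alpha+A_\alpha$ and $F_{\alpha\beta}=\partial_\alpha A_\beta-\partial_\beta A_\alpha+[A_\alpha,A_\beta]$. With signature $(+,-,-)$ and $\epsilon_{012}=1$, the system is
$$D_\alpha D^\alpha\phi+m^2\phi+\mathcal V(\phi)=0,\qquad F_{\alpha\beta}=\epsilon_{\alpha\beta\gamma}J(\phi,D^\gamma\phi).\tag{1.1}$$
The self-dual model of [5] corresponds to $G=SU(n)$ acting on $E=\mathfrak{sl}(n,\mathbb C)$, with $V$ a multiple of $|[[\phi,\phi^\dagger],\phi]-v^2\phi|^2$. The scaling $(\phi,A)\mapsto(\lambda^{1/2}\phi,\lambda A)(\lambda t,\lambda x)$ preserves (1.1) and replaces $m$ by $\lambda m$.

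We impose the temporal gauge $A_0=0$, and write $A=(A_1,A_2)$ and $p^\perp=(-p_2,p_1)$. Then (1.1) consists of the evolution equations
$$p=\nabla\phi+A\phi,\qquad(\partial_t^2+m^2)\phi=\operatorname{div}p+A\cdot p-\mathcal V(\phi),\qquad A=a+\int_0^tJ(\phi,p^\perp)\,dt'\tag{1.2}$$
and the Gauss law
$$\operatorname{curl}A+[A_1,A_2]=J(\phi,\partial_t\phi).\tag{1.3}$$
Let $\phi[t]=(\phi(t),\partial_t\phi(t))$. The data are $\phi[0]=d=(d_0,d_1)$. As in [19, 14], we fix the remaining gauge freedom by $\operatorname{div}a=0$, so that
$$a=\nabla^\perp\Delta^{-1}\big(J(d_0,d_1)-[a_1,a_2]\big).\tag{1.4}$$

Let $P_K$, $K\in2^{\mathbb Z}$, be the Littlewood–Paley projections, and put $K_m=K+m$. Let $\Pi_\ell$ be the projection onto the angular mode $e^{i\ell\theta}$. Define
$$\|d\|_{\mathcal B}=\sum_K\big(K_m^{1/2}\|P_Kd_0\|_{L^2}+K_m^{-1/2}\|P_Kd_1\|_{L^2}\big),\qquad\|d\|_{\mathcal X^\sigma}=\sum_{\ell\in\mathbb Z}(1+|\ell|)^\sigma\|\Pi_\ell d\|_{\mathcal B}.$$
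These norms are invariant under the scaling, up to equivalence. For $m=0$ we have $\mathcal B=\dot B^{1/2}_{2,1}\times\dot B^{-1/2}_{2,1}$. The spaces $\mathcal A$ and $\mathcal S$ in our main result are defined in Section 2.

**Theorem 1.1.** *Let $\sigma>\frac38$. There is $\varepsilon>0$ such that the following holds for every $m\ge0$ and every $d$ with $\|d\|_{\mathcal X^\sigma}<\varepsilon$.*

1. *The system (1.2)–(1.4) has a global solution with $\phi[\cdot]\in C_b(\mathbb R;\mathcal X^\sigma)$ and $|x|(|\phi|^2+|A|)\lesssim\|d\|_{\mathcal X^\sigma}^2$. It is the only solution with $a$ and $(\phi,p)$ in fixed small balls of $\mathcal A$ and $\mathcal S$.*
2. *The map $d\mapsto\phi[\cdot]\in C_b(\mathbb R;\mathcal X^\sigma)$ is real analytic.*
3. *There are solutions $\phi_\pm$ of $(\Box+m^2)\phi_\pm=0$ such that $\|\phi[t]-\phi_\pm[t]\|_{\mathcal X^\sigma}\to0$ as $t\to\pm\infty$. The maps $d\mapsto\phi_\pm[0]$ are analytic diffeomorphisms between neighborhoods of $0$ in $\mathcal X^\sigma$.*

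If $\sigma<\frac12$, the Cauchy–Schwarz inequality gives $\|d\|_{\mathcal X^\sigma}\lesssim\|d\|_{\mathcal B}+\|\partial_\theta d\|_{\mathcal B}$. So the theorem covers small critical Besov data with one angular derivative; in fact any order above $\frac78$ suffices. We do not treat large data or plain $H^{1/2}$ data, and the theorem does not contain the local results in $H^{3/4+}$.

Angular regularity was used to reach critical spaces by Sterbenz [17] for Yang–Mills in $1+4$ dimensions, and by Hong [7, 8] and Cho, Hong and Lee [6] for related systems. Those works are in three or more space dimensions. In the plane $A$ decays only like $|x|^{-1}$, which is not integrable along rays, and our argument is different. It has three ingredients.

First, we decompose in the *time* frequency, with $x$ fixed. In the temporal gauge the nonlinearity is then local in $x$, and the commutators $[A,A]$ disappear from the evolution. The null structure takes the form
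$$\partial_tA_r=-J(\phi,p_\theta),\qquad\partial_tA_\theta=J(\phi,p_r).\tag{1.5}$$
Thus every gauge interaction contains an angular derivative, and this makes it summable over dyadic annuli. Our norms are of Agmon–Hörmander type [1]; norms with the time integral inside were also used in [10, 2].

Second, a high frequency wave produces a jump of $A$ in time. Estimating its effect in $L^2_t$ loses a logarithm of the angular frequency. We remove this loss by viewing the centrifugal term as a mass and using one dimensional Klein–Gordon dispersion.

Third, near $x=0$ the available bounds for $\nabla\phi$ and $A\phi$ are too weak to close the iteration. We use the Gauss law to obtain a better bound for their sum.

The exponent $\frac12$ cannot be lowered by adding angular regularity. Let $\mathcal D$ be the set of data with finitely many angular modes and Fourier transform in $C_c^\infty(\mathbb R^2\setminus\{0\})$. It is dense in $\mathcal X^\sigma$.

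**Theorem 1.2.** *Suppose $J\ne0$. Let $s<\frac12$, $b\ge0$ and $T>0$. Then the cubic term $\phi^{(3)}$ of the flow map satisfies no estimate*
$$\sup_{|t|\le T}\|\phi^{(3)}(t)\|_{H^s}\lesssim\|\langle\partial_\theta\rangle^bd\|^3_{H^s\times H^{s-1}},\qquad d\in\mathcal D.$$
*In particular, the flow map is not $C^3$ at the origin in these norms.*

**Notations.** The letters $K,L,N,R$ denote numbers in $2^{\mathbb Z}$. We write $\Box=\partial_t^2-\Delta$, $r=|x|$ and $\mathcal C_R=\{R\le r<2R\}$. The components of a vector field in the orthonormal polar frame $e_r,e_\theta$ are $u_r,u_\theta$. By scaling we assume $m\in\{0,1\}$ until Section 8. We fix $\sigma>\frac38$ and put $\delta=\min(\frac1{144},\sigma-\frac38)$. Implicit constants depend only on $\sigma$ and the structure of (1.1).

**Organization.** Section 2 introduces the function spaces, and Section 3 contains the linear estimates. In Section 4 we reduce Theorem 1.1 to multilinear estimates, which are proved in Sections 5, 6 and 7. Section 8 proves Theorem 1.2.

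## 2. Preliminaries

### 2.1. Angular modes and time frequencies

We complexify $E$ and $\mathfrak g$. A function has *mode* $\ell$ if it has the form $u(t,r)e^{i\ell\theta}$. A vector field has mode $\ell$ if its polar components do. The operators $\nabla$, $\operatorname{div}$ and $\operatorname{curl}$ preserve modes, and modes add under products. We always write $\nu=1+|\ell|$.

Put
$$\omega(\tau)=|\tau^2-m^2|^{1/2},\qquad\Sigma_N=\{\tau:N/2\le\omega(\tau)\le2N\},\qquad\lambda_N=N^2/N_m.$$
A function has *time frequency* $N$ if its Fourier transform in $t$ is supported in $\Sigma_N$. If $P_N$ has symbol $\varphi(|\xi|/N)$, with $\varphi$ supported in $[\frac12,2]$, we let $Q_N$ be the multiplier $\varphi(\omega(\tau)/N)$. We write $u_{\ell,N}=\Pi_\ell Q_Nu$.

On $\Sigma_N$ we have $||\tau|-m|\sim\lambda_N$ and $|\tau|\lesssim N_m$. Hence $Q_N$ is bounded on every $L^q_t$, and functions of time frequency $N$ satisfy Bernstein's inequalities with bandwidth $\lambda_N\le N$. On such functions the multiplier $1_{|\tau|>m}$ is also bounded on every $L^q_t$. Moreover,
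$$\frac{\lambda_L}{\lambda_N}\le\frac LN\quad(L\le N),\qquad\operatorname{dist}(\Sigma_L,\Sigma_N)\gtrsim\lambda_N\quad(L\ll N).\tag{2.1}$$

### 2.2. Function spaces

Throughout, we write
$$z=NR,\qquad\rho(z)=\min(1,z)^{1/4}.$$
For $u$ of mode $\ell$ and time frequency $N$, set
$$[u]_R=z^{-1/2}\|u\|_{L^2(\mathcal C_R;L^2_t)},\qquad[u]^\infty_R=(R/N)^{1/2}\|u\|_{L^\infty(\mathcal C_R;L^2_t)},\qquad\{u\}_R=[u]_R+\nu^{-3/8}[u]^\infty_R.$$
We define $[u]^{\max}_R$ and $[u]_R^{\rm int}$ like $[u]_R$, with the $L^2_t$ norm replaced by $\lambda_N^{-1/2}\|\cdot\|_{L^\infty_t}$ and $\lambda_N^{1/2}\|\cdot\|_{L^1_t}$ respectively. Then $[u]^{\max}\lesssim[u]\lesssim[u]^{\rm int}$. We usually omit the subscript $R$. Sobolev's inequality in $r$ gives
$$[u]^\infty\lesssim z^{1/2}\big([u]+N^{-1}[\partial_ru]\big)\quad(z\ge1),\qquad[u]^\infty\lesssim[u]+R[\partial_ru].\tag{2.2}$$

We consider pairs $U=(\phi,p)$, with $\phi[t]$ continuous in $t$ as a distribution, which solve
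$$p=\nabla\phi+f,\qquad(\partial_t^2+m^2)\phi=\operatorname{div}p+g.\tag{2.3}$$
The sources are required to be the sums of their pieces $f_{\ell,N}$ and $g_{\ell,N}$. In the following norms the sums run over $\ell,N,R$:
$$\|g\|_{\mathcal G}=\sum\nu^\sigma\rho(z/\nu)R[g_{\ell,N}],$$
$$\|f\|_{\mathcal F}=\inf\sum\nu^\sigma\Big(z^{3/4}\{f_{\ell,N}\}+\rho(z/\nu)z[(f_{\ell,N})_r]+\rho(z/\nu)\rho(\nu/z)z[f'_{\ell,N}]+z^{1-\delta}[f''_{\ell,N}]^{\rm int}\Big).$$
The infimum is over the splittings $(f_{\ell,N})_\theta=f'_{\ell,N}+f''_{\ell,N}$ into functions of mode $\ell$ and time frequency $N$. For the analysis near the axis $x=0$ we need
$$\|u\|_{\mathcal Q}=\sum\nu^\sigma\rho(z)\{u_{\ell,N}\},\qquad\|u\|_{\mathcal Q_0}=\sum_{z\le1}\nu^\sigma\rho(z)\{u_{\ell,N}\},\qquad\|h\|_{\mathcal G_0}=\sum_{z\le2}\nu^\sigma\rho(z)R[h_{\ell,N}].$$
The Banach space $\mathcal S$ is given by
$$\|U\|'=\|\phi[0]\|_{\mathcal X^\sigma}+\|f\|_{\mathcal F}+\|g\|_{\mathcal G},\qquad\|U\|_{\mathcal S}=\|U\|'+\|p\|_{\mathcal Q_0}.$$
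For time independent connections we use
$$\|a\|_{\mathcal A}=\sum_\ell\nu^\sigma\Big(\sup_RR\|\Pi_\ell a_\theta\|_{L^\infty(\mathcal C_R)}+\sum_RR\|\Pi_\ell a_r\|_{L^\infty(\mathcal C_R)}\Big).$$

### 2.3. Kernel bounds

**Lemma 2.1.** *(a) Let $T$ be a Fourier multiplier with $|\partial_\xi^\alpha T(\tau,\xi)|\lesssim|\xi|^{-|\alpha|}$. Then*
$$[Tu]_R\lesssim\sum_{R'}\min\big((R/R')^{1/2},(R'/R)^{3/2}\big)[u]_{R'},\qquad[\nabla\Delta^{-1}u]_R\lesssim\sum_{R'}\min(R/R',R'/R)^{1/2}R'[u]_{R'}.$$
*In particular, $T$ is bounded in the norms $\sup_RR^e[u]$ and $\sum_RR^e[u]$ for $0\le e\le1$.*

*(b) Let $b$ and $F$ have mode $\ell$, and let $v=\nabla\Delta^{-1}(b+\operatorname{div}F)$. If $\ell\ne0$, then*
$$r|v(r)|\lesssim r|F(r)|+\int_0^\infty\min(r/r',r'/r)^{|\ell|}\big(r'|b(r')|+|\ell||F(r')|\big)\,dr'.$$
*If $\ell=0$, then $v_\theta=0$ and $rv_r=rF_r+\int_0^rb\,r'dr'$.*

*(c) If $v$ and $F$ have mode $\ell$, then*
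$$[v]_R^\infty\lesssim\sum_{R/2\le R'\le2R}\Big([v]_{R'}+[F]^\infty_{R'}+\nu^{-1/2}R\big([\operatorname{div}v]_{R'}+[\operatorname{curl}(v-F)]_{R'}\big)\Big).$$

*(d) Let $\chi_N=\chi(|\nabla|/N)$ with $\chi\in C_c^\infty(0,\infty)$. Let $u$ have mode $\ell$, and put $v=(\chi_Nu,N^{-1}\nabla\chi_Nu)$. Then*
$$[v]_R\lesssim\rho(z/\nu)^2\sup_{R'}[u]_{R'},\qquad[v]^\infty_R\lesssim z^{1/2}\sup_{R'}[u]_{R'}.$$
*If $f$ and $g$ have mode $\ell$, then*
$$\sum_RR[\chi_N(g+\operatorname{div}f)]\lesssim\sum_R\rho(z/\nu)^2\big(R[g]+z[f]\big).\tag{2.4}$$

*Proof.* For (a), take the Fourier transform in $t$. The operator $T$ is bounded on $L^2_x$ and has kernel $O(|x|^{-2})$. The kernel of $\nabla\Delta^{-1}$ is $O(|x|^{-1})$. Both bounds follow.

For (b) with $\ell\ne0$, use
$$\Delta^{-1}b=-\frac1{2|\ell|}\int_0^\infty\min(r/r',r'/r)^{|\ell|}\,b(r')\,r'dr'$$
and integrate by parts in the term containing $F_r$. The case $\ell=0$ is a direct integration.

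For (c), multiply $v$ by a radial cutoff equal to $1$ on $\mathcal C_R$. Apply the Hodge formula
$$v=\nabla\Delta^{-1}\operatorname{div}v+\nabla^\perp\Delta^{-1}\operatorname{curl}v\tag{2.5}$$
to the product. Then use (b) and the Cauchy–Schwarz inequality.

For (d), normalize $\sup[u]=1$. Part (a) gives $[v]+N^{-1}[\nabla v]\lesssim1$. The bound $[v]^\infty\lesssim z^{1/2}$ follows from (2.2) if $z\ge1$, and from the rapid decay of the kernel if $z\le1$. This proves the first estimate for $|\ell|\le1$. A scalar $w$ of mode $\ell$ satisfies $|\ell||w|\le r|\nabla w|$. Applying this to $\chi_Nu$ and to $(\partial_1\pm i\partial_2)\chi_Nu$, which have modes $\ell\pm1$, gives $[v]\lesssim z/\nu$ for $|\ell|\ge2$. Finally, (2.4) is the dual of the first estimate. ∎

## 3. Linear estimates

### 3.1. Waves

A *wave* is a function $u$ of mode $\ell$ and time frequency $N$ whose Fourier support lies in $\{|\tau|>m,\ N/8\le|\xi|\le8N\}$. Its *size* is $(\mathsf a\mathsf b)^{1/2}$, where
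$$\mathsf a=\sup_RN[u],\qquad\mathsf b=\mathsf a+\sup_RR[(\Box+m^2)u].$$

We use Strichartz's estimate [18] on $\mathbb R^{1+1}$:
$$\|e^{\pm it\sqrt{M^2-\partial_r^2}}u_0\|_{L^6_{t,r}}\lesssim M^{-1/3}\|(M^2-\partial_r^2)^{1/4}u_0\|_{L^2}.$$
Integrating over $M^2$ and using Cauchy–Schwarz, we obtain, for $\mu\le M^2/2$,
$$\|v\|_{L^6_{t,r}}\lesssim M^{-1/3}\mu^{1/2}\|v\|_{L^2_{t,r}}\quad\text{if }|\tau^2-\xi^2-M^2|\le\mu\text{ on the Fourier support of }v.\tag{3.1}$$

**Lemma 3.1.** *Let $u$ be a wave of size at most $1$, and put $\mathbf u=(Nu,\nabla u)$. Then $[\mathbf u]\lesssim\rho(z/\nu)^2$, and*
$$[\mathbf u]^\infty\lesssim\min(z^{1/2},z^{1/8}\nu^{1/4})\quad(z\le16\nu),\qquad[\mathbf u]^\infty\lesssim1\quad(z>16\nu).\tag{3.2}$$
*Furthermore,*
$$[r^{-1}\partial_\theta u]^{\max}\lesssim z^{-1/72},\qquad\text{and}\qquad[Nu]^{\max}\lesssim N_m^{1/9}z^{-1/72}\ \text{ if }m=1.\tag{3.3}$$

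*Proof.* Lemma 2.1(d) gives $[\mathbf u]\lesssim\rho(z/\nu)^2\mathsf a$ and $[\mathbf u]^\infty\lesssim z^{1/2}\mathsf a$. So we may assume that $z$ is large. By Lemma 2.1(a), the functions $N^{-1}(\partial_1\pm i\partial_2)u$ are waves of modes $\ell\pm1$, with constants $O(\mathsf a)$ and $O(\mathsf b)$. We call them the derived waves.

Let $F=(\Box+m^2)u$ and $z>16\nu$. For fixed $\tau$ we have
$$u''+r^{-1}u'+(\omega^2-\ell^2/r^2)u=-F.$$
The quantity $e=|u'|^2+(\omega^2-\ell^2/r^2)|u|^2$ is comparable to $|\mathbf u|^2$ on $\mathcal C_R$, and $|e'|\lesssim e/R+|F|e^{1/2}$. Integrating in $r$ and $\tau$ gives $([\mathbf u]^\infty)^2\lesssim\mathsf{ab}$. This is the second half of (3.2).

Now suppose $\nu\le z^{3/2}$. Define $h$ by $hN=z^{3/2}/\max(\nu,z)$, so that $N^{-1}\le h\ll R$. Take a partition of unity $\chi_j(r)$ on $[R,2R]$, adapted to intervals of length $h$ with centers $r_j$. Put
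$$v_j=N^{1/2}\chi_ju,\qquad M_j^2=m^2+\ell^2/r_j^2,\qquad\mathcal L_j=\partial_t^2-\partial_r^2+M_j^2.$$
Freezing the coefficient $\ell^2/r^2$ costs $O(\ell^2h/R^3)=O(N/h)$. The cutoff and the term $r^{-1}\partial_ru$ cost no more. Thus, with norms in $L^2(dt\,dr)$,
$$\Big(\sum_j\|v_j\|^2\Big)^{1/2}\lesssim\mathsf a,\qquad\Big(\sum_j\|\mathcal L_jv_j\|^2\Big)^{1/2}\lesssim\frac Nh\,\mathsf b.\tag{3.4}$$

We have $\int(\mu+|\xi^2-c|)^{-2}d\xi\lesssim\mu^{-3/2}$ uniformly in $c\in\mathbb R$. Hence $\|v_j\|_{L^\infty_rL^2_t}\lesssim\|v_j\|^{3/4}\|\mathcal L_jv_j\|^{1/4}$, and
$$[Nu]^\infty\lesssim R^{1/2}(N/h)^{1/4}\mathsf a^{3/4}\mathsf b^{1/4}\lesssim z^{1/8}\max(\nu,z)^{1/4}.$$
For $\nu>z^{3/2}$ this bound follows from $[Nu]^\infty\lesssim z^{1/2}$. Applying it also to the derived waves completes the proof of (3.2).

For (3.3), put $M^2=m^2+\ell^2/R^2$ and suppose $M\ne0$. We claim that
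$$[Nu]^{\max}\lesssim\Big(z^{-1/8}+\big(z^{1/4}M^2/N_m^2\big)^{-1/9}\Big)\mathsf b.\tag{3.5}$$
If $\nu>z^{5/4}$, this follows from $[Nu]\lesssim\rho(z/\nu)^2\mathsf a$. Otherwise $hN\ge z^{1/4}$, and it suffices to gain the factor $D^{-1/9}$, where $D=hNM^2/N_m^2$. We may assume $D\gg1$. Then $\mu=D^{1/9}N/h\ll M^2$.

Split $v_j$ according to whether $|\tau^2-\xi^2-M_j^2|$ exceeds $\mu$. By (3.4), the part where it does has $\ell^2_jL^2$ norm $O(D^{-1/9}\mathsf b)$, and we apply Bernstein's inequality in $t$. For the other part $v_j^0$ we use Hölder's inequality on $\operatorname{supp}\chi_j$, Bernstein's inequality and (3.1):
$$\lambda_N^{-1/2}\|v_j^0\|_{L^2_r(\operatorname{supp}\chi_j)L^\infty_t}\lesssim h^{1/3}\lambda_N^{-1/3}M^{-1/3}\mu^{1/2}\|v_j\|=D^{1/18-1/6}\|v_j\|.$$
This proves (3.5).

If $m=1$, then $M\ge1$, and (3.5) gives $[Nu]^{\max}\lesssim N_m^{2/9}z^{-1/36}\mathsf b$. In general $M/N_m\gtrsim\min(1,|\ell|/z)$. It follows that $[r^{-1}\partial_\theta u]^{\max}\lesssim z^{-1/36}\mathsf b$. Indeed, for $|\ell|\le z$ we use $r^{-1}\partial_\theta u=i\ell u/r$, and for $|\ell|>z$ we apply (3.5) to the derived waves. Both quantities in (3.3) are also $O(\mathsf a)$. Taking geometric means proves (3.3). ∎

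We also recall the local smoothing estimates; see [1, 10]. If $\mathcal R$ is the retarded or advanced inverse of $\Box+m^2$, and $F$ has spatial frequency $\sim N$, then
$$\sup_RN[\mathcal RF]\lesssim\sum_RR[F].\tag{3.6}$$
To see this, take the Fourier–Laplace transform in $t$ and the Fourier transform in $x_2$. The kernel of $\partial_1\mathcal R$ becomes $-\frac12\operatorname{sgn}(x_1)e^{ik|x_1|}$ with $\operatorname{Im}k>0$. So $\partial_1\mathcal R$ maps $L^1_{x_1}L^2_{t,x_2}$ to $L^\infty_{x_1}L^2_{t,x_2}$, and likewise with the variables exchanged. Cauchy–Schwarz and Lemma 2.1(a) give (3.6). The operator $\mathcal R$ extends by density and preserves modes and time frequencies.

Similarly, with $\Lambda=\sqrt{m^2-\Delta}$, Plancherel's theorem gives $\||\partial_j|^{1/2}e^{\pm it\Lambda}u_0\|_{L^\infty_{x_j}L^2}\lesssim\|\Lambda^{1/2}u_0\|_{L^2}$. Hence, if $\eta$ is a free solution, $\eta_{\ell,N}$ is a wave of size $O(\|\Pi_\ell P_N\eta[0]\|_{\mathcal B})$.

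### 3.2. The inhomogeneous equation

**Proposition 3.2.** *For $\phi[0]\in\mathcal X^\sigma$, $f\in\mathcal F$ and $g\in\mathcal G$, the system (2.3) has a unique solution $U$. We have $\phi[\cdot]\in C_b(\mathbb R;\mathcal X^\sigma)$ with norm $O(\|U\|')$, and $\phi$ scatters in $\mathcal X^\sigma$ as $t\to\pm\infty$.*

*Moreover, there are numbers $c=c_{\ell,N}$ with $\sum\nu^\sigma c_{\ell,N}\lesssim\|U\|'$ such that the pieces $\phi=\phi_{\ell,N}$ and $p=p_{\ell,N}$ satisfy*
$$N\{\phi\}\le\rho(z)c,\qquad\sum_Rz^{-1/4}N\{\phi\}\le c,\tag{3.7}$$
$$\rho(z)\{p\}\le c,\qquad\sum_R\rho(z)\max(1,z/\nu)^\delta\{p_\theta\}\le c,\tag{3.8}$$
$$\sum_{z\le16\nu}N[\phi]+\sup_{z>16\nu}N[\phi]^\infty\le c,\qquad\text{and}\qquad\sum_RN[\phi]^{\max}\le N_m^{1/9}c\ \text{ if }m=1.\tag{3.9}$$
*In (3.8) only annuli with $z>1$ are counted. If $U\in\mathcal S$, all annuli may be counted, with $\sum\nu^\sigma c_{\ell,N}\lesssim\|U\|_{\mathcal S}$.*

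*Proof.* Fix $\ell$ and $N$, and write $f,g$ for $f_{\ell,N},g_{\ell,N}$. Let $\nu^\sigma c$ be their contribution to $\|f\|_{\mathcal F}+\|g\|_{\mathcal G}$. Choose $\chi$ equal to $1$ on $[\frac14,4]$ and supported in $[\frac18,8]$. Put $H=1_{|\tau|>m}\chi_N$. We solve $(\Box+m^2)\phi=g+\operatorname{div}f$ by $\phi^h+\phi^e$, where $\mathcal R$ is retarded and
$$\phi^h=\mathcal RH(g+\operatorname{div}f),\qquad\phi^e=\mathcal E(g+\operatorname{div}f),\qquad\mathcal E=\frac{1-H}{|\xi|^2+m^2-\tau^2}.$$

**Step 1: $\phi^h$ is a sum of waves of total size $O(c)$.** Write $f=f_re_r+(f'+f'')e_\theta$, and first omit $f''$. On annuli with $z>\nu$, regard $\operatorname{div}(f'e_\theta)=i\ell f'/r$ as a part of $g$. Then (2.4) shows that $F=H(g+\operatorname{div}f)$ satisfies $\sum_RR[F]\lesssim c$. Now apply (3.6).

Next let $u$ be the wave generated by $f''1_{\mathcal C_R}$. By (2.4) and (3.6), $\mathsf b\lesssim z[f'']^{\rm int}$. We estimate $\mathsf a$ by duality. Let $\psi$ have mode $\ell$ and time frequency $N$, with $\sum_{R'}R'[\psi]_{R'}\le1$. The advanced solution $\eta$ with source $H\psi$ is a wave of size $O(1)$. By (3.3),
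$$|\langle u,\psi\rangle|=|\langle f''1_{\mathcal C_R},r^{-1}\partial_\theta\eta\rangle|\le z[f'']^{\rm int}[r^{-1}\partial_\theta\eta]^{\max}\lesssim z^{1-1/72}[f'']^{\rm int}.\tag{3.10}$$
So $u$ has size $O(\min(1,z^{-1/144})z[f'']^{\rm int})$. The sum of these sizes over $R$ is $O(c)$.

**Step 2: the elliptic part.** For $\tau\in\Sigma_N$, the multipliers $N^2\mathcal E$, $N\nabla\mathcal E$ and $\nabla^2\mathcal E$ satisfy the hypothesis of Lemma 2.1(a). We claim that
$$\sum_Rz^{3/4}\big(N[\phi^e]+[\nabla\phi^e]\big)\lesssim c.\tag{3.11}$$
Lemma 2.1(a) bounds the left side by $\sum_R(z^{3/4}[f]+z^{-1/4}R[g])$. This handles $f$, and $g$ on annuli with $z\ge\nu$. If $z<\nu$ and $\ell\ne0$, we write
$$g=\operatorname{div}\big((i\ell)^{-1}rg\,e_\theta\big),\tag{3.12}$$
and the cost becomes $z^{3/4}\nu^{-1}R[g]$.

It remains to treat $\ell=0$ and $z<1$. Fix a smooth $\zeta$ equal to $1$ on $[0,2]$ and to $0$ on $[4,\infty)$, and put $\zeta_N=\zeta(Nr)$. With $v=\nabla\Delta^{-1}(g1_{\mathcal C_R})$ we have $g1_{\mathcal C_R}=\operatorname{div}(\zeta_Nv)-\nabla\zeta_N\cdot v$. By Lemma 2.1(a), this costs $z^{1/2}R[g]$. Both costs are at most $\rho(z/\nu)R[g]$, which proves (3.11).

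For $z\le1$, integration along rays gives
$$[\phi^e]_R\lesssim z^{1/2}[\phi^e]_{1/N}+\sum_{R\le R'\le1/N}(R/R')^{1/2}R'[\nabla\phi^e]_{R'}.$$
Together with (2.2) and (3.11), this yields
$$\sum_R\max(z,z^{-1})^{1/4}N[\phi^e]^\infty\lesssim c.\tag{3.13}$$

Put $p^e=\nabla\phi^e+f$ and $g^e=g-H(g+\operatorname{div}f)$. Then
$$\operatorname{div}p^e=(\partial_t^2+m^2)\phi^e-g^e,\qquad\operatorname{curl}(p^e-f)=0.$$
For $z\ge1$, with neighboring annuli included on the right, we have
$$[p^e]^\infty\lesssim z^{1/2}\big(N[\phi^e]+[\nabla\phi^e]+[f]\big)+[f]^\infty+z^{-1/2}R[g^e].$$
For $z\le\nu$ this is Lemma 2.1(c). For $z>\nu$, apply (2.2) to $\phi^e$ and $p^e_r$, and use
$$\partial_rp_r^e=\operatorname{div}p^e-(p^e_r+i\ell p^e_\theta)/r,\qquad p^e_\theta=i\ell\phi^e/r+f_\theta.$$
When $z\ge1$ we have $\nu^{-3/8}\le\rho(z/\nu)$. Using this for $g$, (2.4) for $Hg$, and Lemma 2.1(a) for $H\operatorname{div}f$, we conclude that
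$$\sum_{z\ge1}z^{1/4}\{p^e\}\lesssim c.\tag{3.14}$$

**Step 3: fixed time bounds.** By Duhamel's formula, $\|\phi^h[t]\|_{\mathcal B}$ is controlled by the pairings of the source, over $(-\infty,t)\times\mathbb R^2$, with free solutions $\eta$ of mode $\ell$ and frequency $\sim N$ such that $\|\eta[0]\|_{\mathcal B}\le1$. Each such $\eta$ is a sum of boundedly many waves of size $O(1)$. As in Step 1 and (3.10), the pairing is bounded by
$$\sum_RR[F]+\sum_Rz^{1-\delta}[1_{|\tau|>m}f'']^{\rm int}\lesssim c.$$
These norms tend to zero when restricted to time intervals that shrink or move to infinity. Hence $\phi^h[t]$ is bounded and continuous in $\mathcal B$, and it scatters.

For $\phi^e$ we use Bernstein's inequality in $t$ and the elementary bound
$$(K_m^{1/2}+N_mK_m^{-1/2})\lambda_N^{1/2}\lesssim(N/K)^{1/2}(K+N).$$
Put $y=KR$. A function or vector field $u$ of mode $\ell$ supported in $\mathcal C_R$ satisfies $\|P_Ku\|_{L^2}\lesssim\min(1,y/\nu)\|u\|_{L^2}$. This follows by duality from Bernstein's inequality and $|\ell||w|\le r|\nabla w|$. Therefore
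$$\|P_K\phi^e[t]\|_{\mathcal B}\lesssim\sum_Ry^{-1/2}\min(1,y/\nu)\Big(\min(1,z/y)R[g]+\min(y,z)[f]\Big).$$
Now use $\min(1,z/y)\le\rho(z/y)$ and $\min(y,z)\le y^{1/4}z^{3/4}$. The sum over $K$ is then bounded by $\sum_R(\rho(z/\nu)R[g]+z^{3/4}[f])\lesssim c$. Each $P_K\phi^e$ is a band limited $L^2$ function of $t$. So $\phi^e[t]$ is continuous in $\mathcal B$ and tends to $0$ as $|t|\to\infty$.

**Step 4: conclusion.** Sum over $\ell$ and $N$, and add the free solution that corrects the data. This gives a solution of (2.3). It is unique by uniqueness for the Klein–Gordon equation. The bounds (3.7)–(3.9) follow from Lemma 3.1 for the waves, and from (3.13) and (3.14) for the elliptic parts. For the second bound in (3.8), note that a wave of size $1$ satisfies $\{r^{-1}\partial_\theta u\}\lesssim\min((z/\nu)^{1/8},\nu/z)$. The last assertion follows from the definition of $\mathcal Q_0$. ∎

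### 3.3. Estimates near the axis

With $\zeta_N$ as in Step 2, define
$$\phi^{\rm lo}=\sum_N\zeta_NQ_N\phi,\qquad\phi^{\rm hi}=\phi-\phi^{\rm lo}.$$

**Lemma 3.3.** *Let $\|U\|'<\infty$, and let $f=f^\flat+f^\sharp$.*

*(a) If $\operatorname{curl}(p-f^\sharp)=h$ as tempered distributions on $\mathbb R^{1+2}$, then*
$$\|U\|_{\mathcal S}\lesssim\|U\|'+\|f^\sharp\|_{\mathcal Q}+\|h\|_{\mathcal G_0}.$$

*(b) The field $q=\nabla\phi^{\rm lo}+f^\flat$ satisfies $\|q\|_{\mathcal Q}\lesssim\|U\|_{\mathcal S}+\|f^\sharp\|_{\mathcal Q}+\|f^\flat\|_{\mathcal F}$.*

*Proof.* (a) Fix $\ell$ and $N$, and drop these subscripts. By (3.11) and Lemma 3.1, $\zeta_Np\in L^1_xL^2_t$. We have
$$\operatorname{div}(\zeta_Np)=\zeta_N\big((\partial_t^2+m^2)\phi-g\big)+(\partial_r\zeta_N)p_r,$$
$$\operatorname{curl}(\zeta_Np)=\operatorname{curl}(\zeta_Nf^\sharp)+\zeta_Nh+(\partial_r\zeta_N)(p_\theta-f^\sharp_\theta).$$
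Apply (2.5) and Lemma 2.1(a), using (3.12) for $\zeta_Ng$ when $\ell\ne0$. This gives
$$\sum_{z\le1}z^{1/4}[p]\lesssim[p]_{2/N}+\sum_{z\le2}z^{1/4}\big([f^\sharp]+R[h]+zN[\phi]+\nu^{-1}R[g]\big).$$
Lemma 2.1(c) then bounds $\sum_{z\le1}z^{1/4}\nu^{-3/8}[p]^\infty$. Proposition 3.2 controls the terms $[p]_{2/N}$ and $N[\phi]$ by $\|U\|'$.

(b) For $z>32$ we have $Q_Nq=Q_Nf^\flat$. For $z\le32$ we use $q=p-f^\sharp-\nabla\phi^{\rm hi}$. The function $Q_N\nabla\phi^{\rm hi}$ vanishes for $z\ll1$. For $z\sim1$ it is controlled by (3.7), (3.8) and $\nabla\phi=p-f$. ∎

## 4. Proof of global well-posedness

### 4.1. Reduction to multilinear estimates

Let $U_i=(\phi_i,p_i)\in\mathcal S$. Let $A$ be either some $a\in\mathcal A$ or $\int_0^tJ(\phi_1,p_2^\perp)\,dt'$. Accordingly, let $\|A\|$ denote $\|a\|_{\mathcal A}$ or $\|U_1\|_{\mathcal S}\|U_2\|_{\mathcal S}$. In Sections 5–7 we prove the following estimates.

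$$\|\nabla^\perp\Delta^{-1}J(d_0,d_1)\|_{\mathcal A}\lesssim\|d\|_{\mathcal X^\sigma}^2,\qquad\|\nabla^\perp\Delta^{-1}[a_r,a'_\theta]\|_{\mathcal A}\lesssim\|a\|_{\mathcal A}\|a'\|_{\mathcal A}.\tag{4.1}$$

$$\||x|A\|_{L^\infty}\lesssim\|A\|,\qquad\|A\phi_3\|_{\mathcal F}+\|A\cdot p_3\|_{\mathcal G}\lesssim\|A\|\|U_3\|_{\mathcal S}.\tag{4.2}$$

$$\|A\phi_3^{\rm lo}\|_{\mathcal F}+\|A\phi_3^{\rm hi}\|_{\mathcal Q}\lesssim\|A\|\|U_3\|_{\mathcal S},\qquad\|A_rq_\theta\|_{\mathcal G_0}+\|A_\theta q_r\|_{\mathcal G_0}\lesssim\|A\|\|q\|_{\mathcal Q}.\tag{4.3}$$

$$\|J(\phi_1,\partial_t\phi_2)\phi_3^{\rm lo}\|_{\mathcal G_0}\lesssim\prod_{i=1}^3\|U_i\|_{\mathcal S}.\tag{4.4}$$

$$m\|\phi_1\phi_2\phi_3\|_{\mathcal G}\lesssim\prod_{i=1}^3\|U_i\|_{\mathcal S},\qquad\|\phi_1\cdots\phi_5\|_{\mathcal G}\lesssim\prod_{i=1}^5\|U_i\|_{\mathcal S}.\tag{4.5}$$

The products in (4.5) stand for fixed multilinear maps on $E$. All products are defined as the absolutely convergent sums of the products of the pieces. Since $\sum_{N\le N_0}Q_N$ acts as a mollifier in $t$, they agree with the usual products when the factors are smooth. The algebra of $E$ and $\mathfrak g$ plays no role in these estimates, so we prove them for scalar factors.

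### 4.2. The curl identity

Let $U\in\mathcal S$ solve (1.2) and (1.3). Put $f^\flat=A\phi^{\rm lo}$, $f^\sharp=A\phi^{\rm hi}$ and $q=\nabla\phi^{\rm lo}+A\phi^{\rm lo}$. We claim that
$$\operatorname{curl}(p-A\phi^{\rm hi})=J(\phi,\partial_t\phi)\phi^{\rm lo}-A_rq_\theta+A_\theta q_r\quad\text{on }\mathbb R^{1+2}.\tag{4.6}$$
The term $J(\phi,\partial_t\phi)$ is well defined, because (3.7) bounds $r^{1/2}\phi$ in $L^\infty_xH^{1/2}_{t,\rm loc}$.

By Proposition 3.2, $\phi^{\rm lo}$ and all its time derivatives are locally Lipschitz on $\{x\ne0\}$. There the Leibniz rule gives
$$\operatorname{curl}(p-A\phi^{\rm hi})=\operatorname{curl}(A\phi^{\rm lo})=(\operatorname{curl}A+[A_1,A_2])\phi^{\rm lo}-A_1q_2+A_2q_1.$$
By (1.3), this is (4.6) away from the axis.

The axis is removable. Finiteness of the $\mathcal Q$ norm, or (3.8), implies an $H^{-1}_t$ bound $O(r^{-3/4})$ as $r\to0$. This applies to $A\phi^{\rm hi}$ and to $p$. By (6.3) and (6.4) below, the right side of (4.6) is locally integrable in $x$ with values in $H_t^{-1}$. Cutting a test function off at $r\sim\epsilon$ therefore produces errors that vanish as $\epsilon\to0$. The same argument works if $p$ is smooth but not yet known to lie in $\mathcal Q_0$.

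### 4.3. Picard iterates

Let $d\in\mathcal D$. We solve (1.2) and (1.4) as formal series
$$a=\sum_{j\text{ even}}a^{(j)},\qquad U=\sum_{j\text{ odd}}U^{(j)},$$
whose terms are homogeneous polynomials of degree $j$ in $d$. Since $[a_1,a_2]=[a_r,a_\theta]$, the estimates (4.1) define each $a^{(j)}\in\mathcal A$. It is smooth by elliptic regularity. Each $\phi^{(j)}$ solves a linear Klein–Gordon equation with a smooth source built from lower order terms. So $U^{(j)}$ is smooth.

The map $J$ is antisymmetric and equivariant, and $J(\phi,\mathcal V(\phi))=0$. Hence (1.2) implies
$$\partial_t(\operatorname{curl}A+[A_1,A_2])=\sum_kD_kJ(\phi,p_k)=J(\phi,\partial_t^2\phi)=\partial_tJ(\phi,\partial_t\phi).$$
Thus (1.3) holds order by order.

We show by induction that $U^{(j)}\in\mathcal S$. The estimates (4.2) and (4.5) bound $\|U^{(j)}\|'$ by lower order terms. The argument of Section 4.2 gives the part of (4.6) of order $j$. Its right side involves only lower order terms, and so does $(A\phi^{\rm hi})^{(j)}$. They are controlled by (4.3), (4.4) and Lemma 3.3(b). Lemma 3.3(a) now bounds $\|U^{(j)}\|_{\mathcal S}$.

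Let $M_j$ be the best constant in $\|U^{(j)}\|_{\mathcal S}\le M_j\|d\|_{\mathcal X^\sigma}^j$ for odd $j$, and in $\|a^{(j)}\|_{\mathcal A}\le M_j\|d\|_{\mathcal X^\sigma}^j$ for even $j$. We have shown that
$$M_1\le C,\qquad M_j\le C\sum_{k=2}^5\ \sum_{j_1+\dots+j_k=j}M_{j_1}\cdots M_{j_k}\quad(j\ge2).$$
So the $M_j$ are dominated by the Taylor coefficients of the analytic solution $y(s)$ of
$$y=Cs+C(y^2+\dots+y^5),\qquad y(0)=0.$$
Hence $M_j\le C_1^j$.

### 4.4. Proof of Theorem 1.1

By polarization and density, the polynomials $a^{(j)}$ and $U^{(j)}$ extend to $\mathcal X^\sigma$ with the same bounds. On a small ball, their series define analytic maps into $\mathcal A$ and $\mathcal S$. The equations (1.2)–(1.4) pass to the limit in the sense of distributions.

Proposition 3.2 gives continuity in time, analyticity into $C_b(\mathbb R;\mathcal X^\sigma)$, and scattering. The pointwise bounds follow from (3.7) and (4.2). The scattering data $\phi_\pm[0]$ are bounded linear functions of $U$. They are therefore analytic in $d$, and equal to $d+O(\|d\|^3)$. The inverse function theorem applies.

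Finally, consider two solutions with the same $d$ and with norms at most $\varepsilon_1$. By (4.1) they have the same $a$. Both satisfy (4.6). Subtract the equations and apply Lemma 3.3 and (4.2)–(4.5). This gives $\|U-\tilde U\|_{\mathcal S}\lesssim\varepsilon_1\|U-\tilde U\|_{\mathcal S}$. So $U=\tilde U$ if $\varepsilon_1$ is small. ∎

## 5. Bilinear estimates

### 5.1. Proof of (4.1)

For $b$ and $F$ of mode $\ell$, Lemma 2.1(b) gives
$$\|\nabla^\perp\Delta^{-1}(b+\operatorname{div}F)\|_{\mathcal A}\lesssim\nu^\sigma\Big(\|b\|_{L^1}+\sum_RR\|F\|_{L^\infty(\mathcal C_R)}\Big).$$
The weight $\nu^\sigma$ is submultiplicative, so we may work with single modes. The second estimate in (4.1) follows by taking $b=a_ra'_\theta$.

For the first, let $u_0$ and $u_1$ be single modes with spatial frequencies $K$ and $L$, normalized by $\|u_0\|_{L^2}=K_m^{-1/2}$ and $\|u_1\|_{L^2}=L_m^{1/2}$. If $L_m\lesssim K_m$, then $\|u_0u_1\|_{L^1}\lesssim1$.

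Otherwise $L\gg K_m$. Put $v=\nabla\Delta^{-1}u_1$, so that $\|v\|_{L^2}\lesssim L^{-1/2}$. Then
$$u_0u_1=\operatorname{div}(u_0v)-\nabla u_0\cdot v,\qquad\|\nabla u_0\cdot v\|_{L^1}\lesssim1.$$
A single mode $u$ of spatial frequency $K$ satisfies
$$\sum_RR\|u\|^2_{L^\infty(\mathcal C_R)}\lesssim K\|u\|_{L^2}^2.$$
Here we use Bernstein's inequality for $R\le1/K$, and Sobolev's inequality in $r$ for $R>1/K$. Cauchy–Schwarz now gives $\sum_RR\|u_0v\|_{L^\infty(\mathcal C_R)}\lesssim1$. ∎

### 5.2. Products in the time variable

In this subsection all functions depend only on $t$, and $\|\cdot\|$ is the $L^2_t$ norm.

**Lemma 5.1.** *Let $u_i$ have time frequency $N_i$. Put*
$$B=\int_0^tu_1u_2\,dt',\qquad\alpha=\min(1,N_1/N_2)^{1/2}\|u_1\|\|u_2\|.$$
*Then $\|B\|_{L^\infty}\lesssim\alpha$, and*
$$\|Q_N(Bu_3)\|\lesssim\alpha\,k_N\min(N/N_3,N_3/N)^{1/2}\|u_3\|.$$
*Here $k_N=1$ if $N\sim N_3$, and $k_N=\min(1,N_2/\max(N,N_3))^{1/2}$ otherwise. If $N\gg N_3$, there are two refinements.*

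*(i) If $N_1\ll N_2$, one may take $k_N=\min(N/N_2,N_2/N)^{1/2}$.*

*(ii) If $N_1\gtrsim N_2$, then $\lambda_N^{1/2}\|Q_N(Bu_3)\|_{L^1}\lesssim\alpha(N_3/N)^{1/2}\|u_3\|$.*

*Proof.* Bernstein's inequality and (2.1) give $\|B'\|\lesssim\lambda_{N_2}^{1/2}\alpha$. Let $S_\lambda$ be a smooth cutoff to $|\tau|\gtrsim\lambda$. Then $S_\lambda B$ is the convolution of $B'$ with a kernel of $L^1$ norm $O(\lambda^{-1})$ and $L^2$ norm $O(\lambda^{-1/2})$.

If $N_1\gtrsim N_2$, then $\|B'\|_{L^1}\lesssim\alpha$. Hence $\|B\|_{L^\infty}\lesssim\alpha$, and
$$\|S_\lambda B\|_{L^1}\lesssim\alpha\lambda^{-1},\qquad\|S_\lambda B\|\lesssim\alpha\lambda^{-1/2}\min(1,\lambda_{N_2}/\lambda)^{1/2}.$$

If $N_1\ll N_2$, then $|\tau|\gtrsim\lambda_{N_2}$ on the Fourier support of $B'$, by (2.1). Cauchy–Schwarz in $\tau$ gives $\|B\|_{L^\infty}\lesssim\alpha$, and Plancherel's theorem gives
$$\|S_\lambda B\|\lesssim\alpha\lambda^{-1/2}\min(\lambda/\lambda_{N_2},\lambda_{N_2}/\lambda)^{1/2}.$$

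For $N\sim N_3$ we use the $L^\infty$ bound. Otherwise, (2.1) allows us to replace $B$ by $S_\lambda B$ with $\lambda=\lambda_{\max(N,N_3)}$. If $N\gg N_3$, we use $\|u_3\|_{L^\infty}\lesssim\lambda_{N_3}^{1/2}\|u_3\|$. If $N\ll N_3$, we use $\|Q_N\|_{L^1\to L^2}\lesssim\lambda_N^{1/2}$. The first part of (2.1) then gives all the stated bounds. ∎

We also need a bound for four factors. Put $\vartheta_N=(N/N_m)^{1/2}$, which is nondecreasing in $N$. If the $u_i$ have time frequencies $L_1\le L_2\le L_3\le L_4$, then
$$\Big|\int u_1u_2u_3u_4\,dt\Big|\lesssim\frac1{(L_4)_m}\,\frac{\vartheta_{L_1}\vartheta_{L_2}}{\vartheta_{L_3}\vartheta_{L_4}}\prod_{i=1}^4L_i^{1/2}\|u_i\|.\tag{5.1}$$
Indeed, the integral vanishes unless $(L_4)_m\sim(L_3)_m$, and we put $u_1$ and $u_2$ in $L^\infty_t$. In particular, for $i=1,2$ the norm $\|u_i\|$ may be replaced by $\lambda_{L_i}^{-1/2}\|u_i\|_{L^\infty}$.

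## 6. Trilinear estimates

### 6.1. Set up

We replace each input by one piece, of mode $\ell_i$ and time frequency $N_i$. We normalize it so that its constant $c$ in Proposition 3.2 equals $1$. Write
$$z_i=N_iR,\qquad\nu_i=1+|\ell_i|,\qquad\ell=\sum_i\ell_i,\qquad\Gamma=\nu^{-1}\prod_i\nu_i\ge1.$$
Since $\nu^\sigma\Gamma^\sigma=\prod\nu_i^\sigma$, it suffices to bound each sum over $N$ and $R$ by $C\Gamma^{3/8+\delta}$. Note that $\nu_i\le\Gamma\nu$.

On each annulus, Hölder's inequality in the norms $\{\cdot\}$ costs $O(\Gamma^{3/8})$. For the $L^2$ part, we put the factor with the largest mode in $L^2$ and the others in $L^\infty$. For the $L^\infty$ part, we put all factors in $L^\infty$.

Let $A=\int_0^tJ(\phi_1,p_2^\perp)\,dt'$. In view of (1.5), set
$$\pi^\theta_R=\rho(z_2)\{(p_2)_r\},\qquad\pi^r_R=\rho(z_2)\{(p_2)_\theta\}.$$
By (3.8),
$$\pi_R^\theta\le1,\qquad\pi^r_R\le1,\qquad\sum_R\max(1,z_2/\nu)^\delta\pi_R^r\le\Gamma^\delta.\tag{6.1}$$

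Apply Lemma 5.1 at each point $x$. Use (3.7) for $\phi_1$, together with $\min(1,N_2/N_1)^{1/2}\rho(z_1)\le\rho(z_2)$. For $*\in\{r,\theta\}$ we obtain
$$z\{Q_N(A_*\phi_3)\}\lesssim\Gamma^{3/8}\pi_R^*\,k_N\min(1,N/N_3)\,N_3\{\phi_3\},\tag{6.2}$$
$$R[Q_N(A_*u_3)]\lesssim\Gamma^{3/8}\pi_R^*\,k_N\min(1,N_3/N)\,\{u_3\}.\tag{6.3}$$
Here $u_3$ is any function of mode $\ell_3$ and time frequency $N_3$. In the same way, the $L^\infty$ bound in Lemma 5.1 gives $\||x|A\|_{L^\infty}\lesssim\|A\|$.

If $A=a$ is a normalized time independent mode, only $N\sim N_3$ contributes. Then (6.1)–(6.3) hold with $N_2=0$ and $\pi^*_R=R\|a_*\|_{L^\infty(\mathcal C_R)}$. So this case is included in what follows.

### 6.2. Proof of (4.2)

**The first term of $\|A\phi_3\|_{\mathcal F}$.** We have $\sum_Nz^{-1/4}\min(1,N/N_3)\lesssim z_3^{-1/4}$. Now use (6.2) and the second bound in (3.7).

**The radial component $A_r\phi_3$.** For fixed $R$,
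$$\sum_N\rho(z/\nu)k_N\min(1,N/N_3)\lesssim1+\log_+(z_2/\nu)\lesssim\max(1,z_2/\nu)^\delta.$$
The sum over $R$ is controlled by (6.1).

**The angular component $A_\theta\phi_3$.** We put this term in $f'$ if $N\lesssim N_3$ or $N_1\ll N_2$. By Lemma 5.1(i), the sum of $k_N\min(1,N/N_3)$ over these $N$ is $O(1)$. For each $N$ we have $\sum_R\rho(z/\nu)\rho(\nu/z)\lesssim1$. This gives the required bound.

In the remaining case $N\gg N_3$ and $N_1\gtrsim N_2$, and we put the term in $f''$. Lemma 5.1(ii) gives $z[Q_N(A_\theta\phi_3)]^{\rm int}\lesssim\Gamma^{3/8}\rho(z_3)$. It remains to note that
$$\sum_R\sum_{N\gg N_3}z^{-\delta}\rho(z_3)\lesssim\sum_Rz_3^{-\delta}\rho(z_3)\lesssim1.$$

**The term $A_\theta(p_3)_\theta$.** We use (6.3) and
$$\sum_N\rho(z/\nu)\min(1,N_3/N)\lesssim\rho(z_3)\max(1,z_3/\nu)^\delta.$$
The sum over $R$ is controlled by the second bound in (3.8), with the loss $\Gamma^\delta$.

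**The term $A_r(p_3)_r$.** For $N\ll N_3$ we keep the factor $k_N=\min(1,z_2/z_3)^{1/2}$. This gives
$$\sum_N\rho(z/\nu)k_N\min(1,N_3/N)\lesssim\rho(z_3)\max(1,z_2/\nu)^\delta.$$
Now use $\rho(z_3)\{p_3\}\le1$ and (6.1). ∎

### 6.3. Proof of (4.3) and (4.4)

The estimate of $\|A\phi_3\|_{\mathcal F}$ used only (3.7) for $\phi_3$. Bounded radial cutoffs preserve (3.7), so the same proof applies to $A\phi_3^{\rm lo}$ and $A\phi_3^{\rm hi}$. This also controls the part of $\|A\phi_3^{\rm hi}\|_{\mathcal Q}$ with $z>1$.

The function $\phi_3^{\rm hi}$ vanishes on $\mathcal C_R$ unless $z_3\ge1$. By (6.2), the part with $z\le1$ is therefore bounded by
$$\Gamma^{3/8}\sum_{R:\,z_3\ge1}\ \sum_{N:\,z\le1}z^{1/4}z_3^{-1}\lesssim\Gamma^{3/8}.$$
The second estimate in (4.3) follows from (6.3) and
$$\sum_{N:\,z\le2}\rho(z)\min(1,N_3/N)\lesssim\rho(z_3).$$

For (4.4), note that $\partial_t$ costs at most $(N_2)_m$. By duality, (5.1) and (3.7) give
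$$R\big[Q_N\big(J(\phi_1,\partial_t\phi_2)\zeta_{N_3}\phi_3\big)\big]\lesssim\Gamma^{3/8}\rho(z_3)1_{z_3\le4}.\tag{6.4}$$
Multiply by $\rho(z)$, sum over the $N$ with $z\le2$, and then sum over $R$. ∎

## 7. Estimates of $\mathcal V(\phi)$

We prove (4.5), keeping the conventions of Section 6.1. We order the inputs so that $N_1\le N_2\le\cdots$.

### 7.1. The quintic term

There are two ways to estimate the product in $t$. We can put the four lowest factors in $L^\infty_t$. Or we can put three of them in $L^\infty_t$ and use $Q_N:L^1_t\to L^2_t$. Together these give
$$N^{-1/2}\|Q_N(\phi_1\cdots\phi_5)\|_{L^2_t}\lesssim\big(N_4\max(N,N_4)\big)^{-1/2}\prod_iN_i^{1/2}\|\phi_i\|_{L^2_t}.$$
By (3.7),
$$R[Q_N(\phi_1\cdots\phi_5)]\lesssim\Gamma^{3/8}\big(z_4\max(z,z_4)\big)^{-1/2}\rho(z_4)^4.$$
Since $\rho(z/\nu)\le z^{1/4}$, the weighted sum over $N$ and $R$ is bounded by
$$\Gamma^{3/8}\sum_Rz_4^{-3/4}\rho(z_4)^4\lesssim\Gamma^{3/8}.$$

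### 7.2. The cubic term

Here $m=1$. Apply (5.1) to the three inputs and a dual function of time frequency $N$. Only $N\lesssim1+N_3$ contributes. The quotient of the $\vartheta$'s is at most $\min(\vartheta_N/\vartheta_{N_2},\vartheta_{N_2}/\vartheta_N)$, whose sum over these $N$ is $O(\log(2+N_3))$. Also, $\phi_1$ is always one of the two factors placed in $L^\infty_t$. Hence, at each point $x$,
$$N^{-1/2}\|Q_N(\phi_1\phi_2\phi_3)\|_{L^2_t}\lesssim b_N\,\vartheta_{N_1}^{-1}\|\phi_1\|_{L^\infty_t}\prod_{i=2,3}N_i^{1/2}\|\phi_i\|_{L^2_t},$$
where the constants $b_N$ satisfy $\sum_Nb_N\lesssim(1+N_3)^{-1/2}$.

It remains to sum over $R$ with a loss of at most $\Gamma^{3/8}(1+N_1)^{1/9}$. We use (3.9). Let $\phi_j$ be the factor with the largest mode.

If $j=1$, we put $\phi_1$ in $L^2(\mathcal C_R)$ and use the bound for $\sum_RN_1[\phi_1]^{\max}$.

Suppose $j\ne1$. On annuli with $z_j\le16\nu_j$, we put $\phi_j$ in $L^2(\mathcal C_R)$, and these norms are summable. On the other annuli, we put $\phi_j$ in $L^\infty(\mathcal C_R)$, which costs no power of $\nu_j$, and we again use $\sum_RN_1[\phi_1]^{\max}$.

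In every case the remaining factors go in $L^\infty(\mathcal C_R)$, at the cost $O(\Gamma^{3/8})$. This proves (4.5) and completes the proof of Theorem 1.1. ∎

## 8. The failure of smoothness below the critical regularity

We prove Theorem 1.2. Write $\phi^{(3)}_m(d)$ for the cubic term with mass $m$ and data $d$.

We first show that $\phi^{(3)}_0$ is not identically zero. Choose $e,e'\in E$ with $X=J(e,e')\ne0$. Then $Xe\ne0$, since $\langle Xe,e'\rangle=\kappa|X|^2$. For $d=(ue,we')$ with real functions $u$ and $w$, (1.2) and (1.4) give
$$\partial_t^2\phi_0^{(3)}(d)\big|_{t=0}=2\big(\nabla^\perp\Delta^{-1}(uw)\cdot\nabla u\big)Xe.$$
Take $u,w\in C_c^\infty$ such that $u=e^{x_1}$ on the unit disc and $uw$ is a nonzero, nonnegative radial function supported in that disc. Then the right side is not zero. By approximation in $H^2$, it is nonzero for some $d\in\mathcal D$.

So there are a time $t_0$ and a function $\psi$ with $\widehat\psi\in C_c^\infty(\mathbb R^2\setminus\{0\})$ such that $\langle\phi_0^{(3)}(d)(t_0),\psi\rangle\ne0$. By Duhamel's formula, the pairing $\langle\phi_m^{(3)}(d)(t_0),\psi\rangle$ is continuous in $m$ at $m=0$.

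Let $d_\lambda=(\lambda^{1/2}d_0(\lambda\,\cdot),\lambda^{3/2}d_1(\lambda\,\cdot))$. By scaling,
$$\phi^{(3)}_m(d_\lambda)(t_0/\lambda,x)=\lambda^{1/2}\phi^{(3)}_{m/\lambda}(d)(t_0,\lambda x).$$
Testing against $\psi(\lambda\,\cdot)$ shows that the $H^s$ norm of this function is $\gtrsim\lambda^{s-1/2}$ for large $\lambda$. Dilations commute with $\partial_\theta$, so
$$\|\langle\partial_\theta\rangle^bd_\lambda\|_{H^s\times H^{s-1}}\lesssim\lambda^{s-1/2}.$$
The estimate in Theorem 1.2 would therefore give $\lambda^{s-1/2}\lesssim\lambda^{3(s-1/2)}$ as $\lambda\to\infty$. This is impossible for $s<\frac12$. ∎
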